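\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\tfvs}{\textsf{TFVS}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A $2$-Approximation for Feedback Vertex Set in Tournaments\\ in Deterministic Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\sc Feedback Vertex Set in Tournaments} we must make a vertex-weighted tournament acyclic by deleting vertices of least total weight. Lokshtanov et al.\ gave a randomized polynomial time $2$-approximation. They asked whether this ratio can be reached deterministically, and whether it can be reached in time $O(n^2)$, which is linear in the size of the input. Modak and Saurabh recently answered the first question. We answer the second, with an algorithm that is also deterministic and allows arbitrary weights. The running time is optimal up to a constant factor, and the ratio is optimal under the Unique Games Conjecture.
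\end{abstract}

\section{Introduction}

A set $S$ of vertices of a digraph $G$ is a {\em feedback vertex set} (FVS) if it meets every directed cycle. In general digraphs a minimum weight FVS can be approximated within a factor $O(\log n\log\log n)$~\cite{ENSS,Seymour}. Much more is possible in {\em tournaments}, the orientations of complete graphs. They are the subject of this paper.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
{\sc Feedback Vertex Set in Tournaments} (\tfvs)\\
{\bf Input:} An $n$-vertex tournament $G$ with nonnegative integer vertex weights $w$.\\
{\bf Output:} An FVS $S$ of $G$ for which $w(S)$ is smallest.
\end{minipage}}
\medskip

A tournament without directed triangles is acyclic, so ratio $3$ is easy. Cai et al.~\cite{CDZ} lowered the ratio to $5/2$ and Mnich et al.~\cite{MVV} to $7/3$; see also Aprile et al.~\cite{ADFH}. Lokshtanov et al.~\cite{LMMPPS} reached ratio $2$ with a randomized algorithm that runs in time $O(n^{34})$, improved to $O(n^{17})$ in the journal version. By Speckenmeyer's reduction from {\sc Vertex Cover}~\cite{Speck}, no smaller constant is possible under the Unique Games Conjecture~\cite{KR}, and a recent preprint~\cite{OpenAI} weakens this assumption to $\mathrm{P}\ne\mathrm{NP}$.

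Lokshtanov et al.\ left two questions about \tfvs\ open: is there a deterministic polynomial time $2$-approximation, and is there a $2$-approximation with running time $O(n^2)$ or close to it? On the first question, Ghorbani and Mnich~\cite{GM} obtained ratio $9/4$. Li and Wu~\cite{LW} obtained ratio $2+\varepsilon$ in time $n^{2^{O(1/\varepsilon)}}$, a ratio found independently by Ghorbani and Mnich (see~\cite{MS}). Modak and Saurabh~\cite{MS} then gave a deterministic polynomial time $2$-approximation. Their theorem leaves the exponent unspecified, and their algorithm begins with a search through all six-vertex subsets. We settle the second question, without using randomness.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a tournament $G$ on $n$ vertices and a weight function $w$, runs in time $O(n^2)$ and outputs an FVS of $G$ of weight at most twice the optimum.
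\end{theorem}

Here $G$ is given by its adjacency matrix, and an arithmetic operation on numbers with $O(\log (n+w(V(G))))$ bits counts as one step. The bound on the number of steps does not depend on the weights. Any algorithm with a finite ratio has to read $\Omega(n^2)$ arcs (Section~\ref{sec:lower}). The constant hidden in our bound is enormous, so the theorem determines the asymptotic complexity but does not give a practical algorithm.

\paragraph{Our Methods.}
We build on three earlier ideas. The first is the local ratio step of Bar-Yehuda and Even~\cite{BE}: if an optimal solution contains one of two given vertices, we may subtract the same amount from both weights. The second is the pivot of Lokshtanov et al.~\cite{LMMPPS}: a vertex outside the optimal solution justifies this step for every arc that forms a triangle with it. The third is due to Modak and Saurabh~\cite{MS}, whose work is the closest to ours. If the step is applied wrongly to an arc that lies in many triangles, then the third vertices of these triangles all lie in the optimal solution. Deleting them yields a saving that can pay for errors nearby, and local solutions can be combined by dynamic programming.

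Three further ingredients give quadratic time. First, we perform all local ratio steps in one pass, guided by a system of shrinking intervals, and never count the triangles through an arc. Second, each round of this pass produces a list of {\em constantly} many vertex sets, one of which yields a saving if the round was wrong. The lists come from the weak regularity lemma. Third, we recurse on the error rather than on the size of the instance. We show that an $O(n^2)$ time algorithm with additive error $\varepsilon\, w(V(G))$ can be turned into an $O(n^2)$ time algorithm with additive error $\max\{0,\varepsilon-\alpha\}\, w(V(G))$, where $\alpha>0$ is an absolute constant. After constantly many applications no error is left.

\section{Preliminaries}\label{sec:pre}

We write $V$ for the vertex set of the tournament $G$, $u\to v$ for an arc, and $N^-(v)$ and $N^+(v)$ for the sets of in-neighbors and out-neighbors of $v$. Triangles in a tournament are always directed. A set $A\subseteq V$ is {\em transitive} if $G[A]$ has no triangle, that is, if $V\setminus A$ is an FVS.

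Weight functions are nonnegative and are compared pointwise. For a weight function $y$ we put $y(X)=\sum_{v\in X}y(v)$ and $\|y\|=y(V)$. The function $y|_X$ equals $y$ on $X$ and is zero elsewhere. The {\em surplus} of a set $A$ is
\[
s_A(y)=y(A)-y(V\setminus A).
\]
It is linear in $y$, and $|s_A(y)|\le\|y\|$. An algorithm has {\em error $\varepsilon$} if on every instance $(G,w)$ it returns a transitive set $T$ with
\[
w(T)\ge s_A(w)-\varepsilon\|w\|\qquad\text{for every transitive set } A.
\]
This inequality is equivalent to $w(V\setminus T)\le 2w(V\setminus A)+\varepsilon\|w\|$. So an algorithm with error $0$ gives a $2$-approximation. The algorithm that returns $\emptyset$ has error $1$.

The only external result we need is an algorithmic form of the weak regularity lemma of Frieze and Kannan~\cite{FK}. It is due to Dellamonica et al.~\cite{DKMRS}; see also Fox et al.~\cite{FLZ}.

\begin{proposition}[\cite{DKMRS,FLZ}]\label{prop:FK}
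For every fixed $\eta>0$ there is a deterministic $O(m^2)$ time algorithm that partitions the vertices of a given undirected $m$-vertex graph into $O(1)$ parts so that, for all vertex sets $X$ and $Y$,
\[
\Big|\sum_{x\in X,\,y\in Y}\big(e(x,y)-\bar e(x,y)\big)\Big|\le\eta m^2 .
\]
Here $e$ is the adjacency matrix, and $\bar e(x,y)$ is the average of $e$ over the product of the part of $x$ and the part of $y$.
\end{proposition}

For a weight function $\rho$ and a set $C\subseteq V$, let $\tau_\rho(C)$ be the sum of $\rho(x)\rho(y)\rho(z)$ over all ordered triples of vertices of $C$ with $x\to y\to z\to x$. A standard counting argument shows that every transitive set is almost contained in one of a few sets for which this sum is small.

\begin{lemma}\label{lem:containers}
Fix $0<\gamma<1$. Given an $n$-vertex tournament and a positive weight function $\rho$ with $\|\rho\|=1$, we can compute in time $O(n^2)$ a family of $O(1)$ vertex sets such that for every transitive set $A$, some member $C$ satisfies $\rho(A\setminus C)\le\gamma$ and $\tau_\rho(C)\le\gamma$.
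\end{lemma}

\begin{proof}
Form an undirected graph with three layers, each containing $\lceil n\rho(v)\rceil$ copies of every vertex $v$. Whenever $u\to v$, join the copies of $u$ in layer $i$ to the copies of $v$ in layer $i+1 \pmod 3$. This graph has $m\le 6n$ vertices. Put $\xi=\gamma/12$ and apply Proposition~\ref{prop:FK} with $\eta=\gamma\xi^3/(48\cdot 6^3)$. For each union $D$ of parts, output the set $C$ of vertices that have, in each layer, at least half of their copies in $D$.

Let $t(X)=\sum_{x,y,z\in X}e(x,y)e(y,z)e(z,x)$, and define $\bar t(X)$ in the same way from $\bar e$. Then $|t(X)-\bar t(X)|\le3\eta m^3$. To see this, replace $e$ by $\bar e$ in one factor at a time. Once the vertex not involved in that factor is fixed, the change has the form $\sum_{x,y}f(x)g(y)(e-\bar e)(x,y)$, where $f$ and $g$ take values in $[0,1]$. By bilinearity this is at most $\eta m^2$ in absolute value.

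Let $A$ be transitive and let $A'$ be the set of all copies of its vertices, so that $t(A')=0$. Let $D$ be the union of the parts in which $A'$ has density at least $\xi$, and let $C$ be the corresponding set. Then $\frac n2\rho(A\setminus C)\le|A'\setminus D|\le\xi m$, so $\rho(A\setminus C)\le\gamma$. Moreover $\bar t(D)\le\xi^{-3}\bar t(A')\le3\eta\xi^{-3}m^3$, and hence $t(D)\le6\eta\xi^{-3}m^3$. It follows that $\tau_\rho(C)\le 8t(D)/n^3\le\gamma$.
\end{proof}

\section{The Algorithm}\label{sec:algo}

We first describe informally how the error of an algorithm is reduced. There are two phases.

{\bf Phase 1} works in rounds and writes $w$ as a sum of {\em pieces}, each with a {\em place} on the real line. Arcs between pieces with disjoint places go from left to right. Some pieces are single vertices, called pivots, which we intend to keep. The others we intend to give up. If an optimal transitive set $A$ has positive surplus on none of the latter, then the pivots are already a good enough answer. Otherwise some rounds are {\em bad}. Each round comes with a short list of sets, and for a bad round $A$ has substantially negative surplus on one of them.

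{\bf Phase 2} repairs the bad rounds without knowing which they are. For every small cluster of neighboring rounds it adds up the pieces placed nearby, removes weight as suggested by the lists, and runs the given algorithm on what remains. It then selects the best collection of these solutions and of pivots with disjoint places. For the right choices, the removed weight pays for the bad rounds cut by the boundary of a cluster, and something is left over. This remainder reduces the error.

Throughout this section $c=10^{-13}$ and $\delta=c/4$.

\paragraph{Phase 1.}
We maintain residual weights $\tilde w$, initially equal to $w$. A vertex is {\em live} while its residual weight is positive. To {\em cancel} an arc between two live vertices is to subtract the smaller of their residual weights from both. This kills at least one of them. A set that does not contain both ends has surplus at most $0$ on the subtracted weight.

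Every live vertex $v$ has a nonempty open interval $I(v)=(a(v),b(v))$, initially $(0,1)$. We write $I(u)<I(v)$ if $b(u)\le a(v)$, and we maintain the invariant
\begin{equation}\label{eq:inv}
I(u)<I(v)\ \Longrightarrow\ u\to v\qquad\text{for all live } u,v .
\end{equation}
Thus the intervals form a directed path decomposition of the live part of $G$. For earlier work that builds such decompositions from degree orderings, see Pilipczuk~\cite{Pil}.

Given a function $\pi$ from the live vertices to $[0,1]$, call an arc $u\to v$ {\em long} if $\pi(u)-\pi(v)\ge1/8$. Procedure {\sf Cut} (Algorithm~\ref{alg:cut}) moves the vertices with small $\pi$ away from those with large $\pi$. In it, $u$ and $v$ range over the vertices that are currently live.

\begin{algorithm}[ht]
\caption{Shrinking the intervals.}\label{alg:cut}
\begin{algorithmic}[1]
\Procedure{\sf Cut}{$\pi,p$}
\While{there are $u,v$ with $\pi(u)\ge p+\frac14$, $\pi(v)\le p+\frac18$ and $I(u)<I(v)$}
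\State cancel $u\to v$
\EndWhile
\State $a^*\gets\max\big(\{0\}\cup\{a(v):\pi(v)\le p+\frac18\}\big)$
\State $b^*\gets\min\big(\{1\}\cup\{b(u):\pi(u)\ge p+\frac14\}\big)$
\State choose a point $x\in(a^*,b^*)$
\State $b(v)\gets\min\{b(v),x\}$ for all $v$ with $\pi(v)\le p$\label{line:right}
\State $a(u)\gets\max\{a(u),x\}$ for all $u$ with $\pi(u)\ge p+\frac38$\label{line:left}
\For{each pair $v,u$ for which $I(v)<I(u)$ became true in lines \ref{line:right}--\ref{line:left}}
\State if $u\to v$ and both are still live, cancel $u\to v$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cut}
Procedure {\sf Cut} is well defined, keeps the intervals nonempty, preserves~\eqref{eq:inv}, and cancels only long arcs. When it ends, the intervals of live vertices with $\pi\le p$ lie to the left of $x$, and those of live vertices with $\pi\ge p+3/8$ lie to the right of $x$.
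\end{lemma}

\begin{proof}
By~\eqref{eq:inv} each pair found in the while loop is an arc $u\to v$, and this arc is long. When the loop ends we have $a^*<b^*$, so $x$ exists and no interval becomes empty. The for loop restores~\eqref{eq:inv}. It remains to check that $\pi(u)-\pi(v)\ge1/8$ for each pair it considers. If both $b(v)$ and $a(u)$ changed, then $\pi(v)\le p$ and $\pi(u)\ge p+3/8$. If only $b(v)$ changed, then $\pi(v)\le p$ and $a(u)\ge x>a^*$, so $\pi(u)>p+1/8$. If only $a(u)$ changed, then $\pi(u)\ge p+3/8$ and $b(v)\le x<b^*$, so $\pi(v)<p+1/4$.
\end{proof}

We next explain how $\pi$ is chosen. Let $H$ be a nonempty set of live vertices, put $\nu=\tilde w|_H/\tilde w(H)$, and assume that $\nu(v)<c$ for all $v$. Procedure ${\sf Rank}(H)$ returns a triple $(\pi,Z,\LL)$, defined as follows.
\begin{itemize}
\item For every live vertex $u$ let $\pi(u)=\nu(N^-(u))$.
\item Order $H$ by nondecreasing $\pi$. Let $H(p)$ be the longest prefix of $\nu$-weight at most $p$, so that $p-c<\nu(H(p))\le p$ for $p\in[0,1]$. An arc $u\to v$ inside $H$ is {\em backward} if $v$ precedes $u$. Let $\beta$ be the sum of $\nu(u)\nu(v)$ over the backward arcs. If $\beta\ge10^{-6}$, let $Z=H$. Otherwise let $Z$ be the set of live vertices $u$ with
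\[
\nu\big(N^-(u)\,\triangle\,H(\pi(u))\big)>1/100 .
\]
\item Let $\mu=\tilde w|_Z/\tilde w(Z)$, or $\mu=\nu$ if $Z=\emptyset$. Apply Lemma~\ref{lem:containers} to $G[H\cup Z]$ with $\rho=(\mu+\nu)/2$ and $\gamma=c/8$. The list $\LL$ consists of the sets $H\setminus C$ for all $C$ in the resulting family, and of the sixteen {\em blocks} $H(\frac i{16})\setminus H(\frac{i-1}{16})$ for $1\le i\le16$.
\end{itemize}
We will give up all of $Z$ and then cancel long arcs. Note that $\mu$ makes up half of $\rho$ however light $Z$ is. This is why, in the next lemma, even an arbitrarily small loss on $Z$ forces a saving proportional to the weight of $H$.

\begin{lemma}\label{lem:rank}
The output of ${\sf Rank}(H)$ has the following properties.
\begin{itemize}
\item[$(i)$] Either $Z=H$, or both $\{u\in H:\pi(u)\le1/8\}$ and $\{u\in H:\pi(u)\ge7/8\}$ have $\nu$-weight at least $1/20$.
\item[$(ii)$] Let $A$ be transitive. If $s_A(\tilde w|_Z)>0$, or if $A\setminus Z$ contains both ends of a long arc, then $s_A(\nu|_Y)\le-c/2$ for some $Y\in\LL$.
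\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$ we may assume $\beta<10^{-6}$. Call $u\in H$ typical if the vertices joined to it by backward arcs have $\nu$-weight at most $1/32$. By Markov's inequality the other vertices of $H$ have weight at most $64\beta$. For typical $u$, the value $\pi(u)$ is within $1/32$ of the weight of the vertices that precede $u$. So typical vertices in $H(1/16)$ have $\pi\le1/8$, and typical vertices outside $H(15/16)$ have $\pi\ge7/8$. Each of these groups has weight at least $1/16-c-64\beta\ge1/20$.

For $(ii)$, let $C$ be the set that Lemma~\ref{lem:containers} provides for $A$, and put $q=\nu(H\setminus C)$. Since $\nu(A\setminus C)\le2\gamma$, we have $s_A(\nu|_{H\setminus C})\le4\gamma-q=c/2-q$. So we are done whenever $q\ge c$. We distinguish three cases.

\smallskip
{\em Case 1: $\beta\ge10^{-6}$.} For $u\in H$ let $D_u$ be the set of heads of the backward arcs that leave $u$. Let $v\in D_u$. The vertices that form a triangle with $u\to v$ are those of $N^-(u)\setminus N^-(v)$. As $\pi(u)\ge\pi(v)$, their weight is at least $\nu(N^-(v)\setminus N^-(u))\ge\nu(N^-(v)\cap D_u)$. Therefore
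\[
\tau_\nu(H)\ge\sum_{u\in H}\nu(u)\sum_{v\in D_u}\nu(v)\,\nu(N^-(v)\cap D_u)
\ge\sum_{u\in H}\nu(u)\,\frac{\nu(D_u)^2-c}2\ge\frac{\beta^2-c}2\ge4c .
\]
The second inequality holds because the inner sum counts each unordered pair of distinct vertices of $D_u$ once. The third is convexity. Now $\gamma\ge\tau_\nu(C)\ge4c-3q$, since $\rho=\nu$ in this case. Hence $q\ge c$.

\smallskip
{\em Case 2: $\beta<10^{-6}$ and $s_A(\tilde w|_Z)>0$.} Let $u\in Z$ and $P=H(\pi(u))$. The numbers $\nu(N^-(u)\setminus P)$ and $\nu(P\setminus N^-(u))$ have sum greater than $1/100$ and difference $\pi(u)-\nu(P)\in[0,c)$. Since also $\nu(u)<c$, we get $\nu(N^-(u)\setminus P)\ge1/200$ and $\nu(N^+(u)\cap P)\ge1/250$. A vertex $x\in N^+(u)\cap P$ and a vertex $y\in (N^-(u)\cap H)\setminus P$ form a triangle with $u$ unless the arc between them is backward. Thus
\[
\sum_{x,y:\ u\to x\to y\to u}\nu(x)\nu(y)\ \ge\ 2\cdot10^{-5}-\beta\ \ge\ 10^{-5}.
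\]
Restricting $x$ and $y$ to $C$ lowers this sum by at most $2q$. By assumption $\mu(A)>1/2$, so $\mu(C)\ge1/2-2\gamma\ge1/4$. Using $\rho\ge\mu/2$ and $\rho\ge\nu/2$ we obtain $\gamma\ge\tau_\rho(C)\ge\frac18\cdot\frac14(10^{-5}-2q)$. Again $q\ge c$.

\smallskip
{\em Case 3: $\beta<10^{-6}$ and $u\to v$ is a long arc with $u,v\in A\setminus Z$.} As $\pi(u)-\pi(v)\ge1/8$, some block $Y$ is contained in $H(\pi(u))\setminus H(\pi(v))$. As $u,v\notin Z$, the vertices of $Y$ that lie outside $N^-(u)$ or inside $N^-(v)\cup\{v\}$ have weight at most $2/100+c$. Every other vertex of $Y$ forms a triangle with $u\to v$ and so is not in $A$. Hence $s_A(\nu|_Y)\le2(2/100+c)-(1/16-c)\le-c/2$.
\end{proof}

We can now state Phase 1 in full (Algorithm~\ref{alg:dec}). Let $w_k$ and $I_k$ be the residual weights and the intervals at the start of round $k$. Let $\Gamma_k$ be the undirected graph on the vertices live at that time in which two vertices are adjacent if their intervals meet. Let $B_k(v,r)$ be the set of vertices at distance at most $r$ from $v$ in $\Gamma_k$. Round $k$ has a {\em center} $v_k$ and a {\em scale} $\ell_k$, and we abbreviate $B_k(v_k,r)$ to $B_k(r)$. The set $\core_k(r,\lambda)$ is obtained from $B_k(r)$ by discarding vertices in nondecreasing order of $w_k$, stopping just before the discarded weight would exceed $\lambda\ell_k$.

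\begin{algorithm}[ht]
\caption{Phase 1.}\label{alg:dec}
\begin{algorithmic}[1]
\For{$k=1,2,\dots$, as long as some vertex is live}
\State choose a live vertex $v_k$ that maximizes $\ell_k:=w_k(B_k(v_k,1))$
\State $H_k\gets\core_k(1,1/2)$\Comment{so $w_k(H_k)\ge\ell_k/2$}
\If{some $h_k\in H_k$ has $w_k(h_k)\ge c\,w_k(H_k)$}\Comment{$h_k$ is a {\em pivot}}
\State $\tilde w(h_k)\gets0$; \ $\LL_k\gets\{\{h_k\}\}$
\State for live $u$, set $\pi(u)\gets1$ if $h_k\to u$ and $\pi(u)\gets0$ if $u\to h_k$
\State run ${\sf Cut}(\pi,1/8)$, choosing its point $x=x_k$ inside $I_k(h_k)$\label{line:pivot}
\Else
\State $(\pi,Z_k,\LL_k)\gets{\sf Rank}(H_k)$
\State $\tilde w(u)\gets0$ for all $u\in Z_k$
\State run ${\sf Cut}(\pi,1/8)$ and then ${\sf Cut}(\pi,1/2)$, with the same $\pi$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The choice in line~\ref{line:pivot} is possible. Indeed, by~\eqref{eq:inv} each live in-neighbor $v$ of $h_k$ has $a(v)<b(h_k)$, so $a^*<b(h_k)$. Symmetrically $a(h_k)<b^*$. By Lemma~\ref{lem:cut}, from the end of this round on,
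\begin{equation}\label{eq:pivot}
\text{live in-neighbors of $h_k$ lie left of $x_k$, and live out-neighbors lie right of $x_k$.}
\end{equation}

Weights and intervals only shrink. So for $j\ge k$ the graph $\Gamma_j$ is a subgraph of $\Gamma_k$, and $\ell_j\le\ell_k$. We use this constantly. For every live $u$ and every integer $r\ge1$ we also have
\begin{equation}\label{eq:ball}
w_k(B_k(u,r))\le2r\ell_k .
\end{equation}
To see this, take shortest paths from $u$ to the vertices of $B_k(u,r-1)$ whose intervals reach furthest left and furthest right. These paths have fewer than $2r$ vertices in all. Their intervals cover all intervals of $B_k(u,r-1)$, so their closed neighborhoods cover $B_k(u,r)$.

Let $J_k$ and $J_k^+$ be the unions of the intervals $I_k(u)$ over $u\in B_k(4)$ and over $u\in B_k(8)$, respectively. Both are open intervals. Let $z_k$ be the weight function removed in round $k$, not counting the pivot. The {\em pieces} of round $k$ are $z_k$, with {\em place} $J_k$, and, if there is a pivot, $w_k|_{\{h_k\}}$, with place $\{x_k\}$. Corollary~\ref{cor:sums} below shows that Phase 1 terminates. Hence $w_k$ is the sum of the pieces of rounds $k,k+1,\dots$.

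\begin{lemma}\label{lem:pieces}
The pieces have the following properties.
\begin{itemize}
\item[$(i)$] The support of $z_k$ lies in $B_k(3)$. In particular $\|z_k\|\le6\ell_k$.
\item[$(ii)$] If $A$ is transitive and $s_A(z_k)>0$, then $s_A(w_k|_Y)\le-\delta\ell_k$ for some $Y\in\LL_k$.
\item[$(iii)$] If the place of one piece lies entirely to the left of the place of another, then their supports are disjoint, and all arcs between the supports go from the first to the second.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $X$ be the union of the intervals of $B_k(1)$ at the start of the round. A live vertex outside $B_k(2)$ lies entirely to the left or to the right of $X$. By~\eqref{eq:inv}, in the first case it has no in-neighbor in $H_k$ and $\pi=0$. In the second case all of $H_k$ are its in-neighbors and $\pi=1$. In neither case is it in $Z_k$.

Now let $u\to v$ be long. Then $u$ is not left of $X$ and $v$ is not right of $X$. Also $I_k(v)<I_k(u)$ is excluded by~\eqref{eq:inv}. So if $u$ is right of $X$, then $I_k(v)$ meets both $X$ and $I_k(u)$, which gives $u,v\in B_k(3)$. The case that $v$ is left of $X$ is symmetric, and otherwise $u,v\in B_k(2)$. Only long arcs are cancelled, so $(i)$ follows with~\eqref{eq:ball}.

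$(ii)$ Suppose that round $k$ has a pivot. Then $A$ contains both ends of some cancelled arc. This arc is long, so it forms a triangle with $h_k$. Thus $h_k\notin A$, and $Y=\{h_k\}$ gives surplus at most $-c\ell_k/2$. If there is no pivot, then the hypothesis of Lemma~\ref{lem:rank}$(ii)$ holds, and we get a set $Y$ with $s_A(w_k|_Y)\le-\frac c2w_k(H_k)\le-\delta\ell_k$.

$(iii)$ Order the pieces by round, with $z_k$ before the pivot of round $k$. Of the two given pieces, let the earlier belong to round $k$ and the later to round $j\ge k$, and let $u$ and $u'$ be vertices of their respective supports. The interval $I_j(u')$ contains a point $x'$ of the place of the later piece. We must show that $u\to u'$ if $x'$ is right of the earlier place, and $u'\to u$ if it is left of it. If $u=h_k$, then $j>k$ and this is~\eqref{eq:pivot}. Otherwise $u\in B_k(3)$ and $I_k(u)\subseteq J_k$. Since $x'\in I_k(u')\setminus J_k$, we have $u'\notin B_k(4)$. So $I_k(u')$ is disjoint from $I_k(u)$ and lies on the same side of it as $x'$. Now apply~\eqref{eq:inv}.
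\end{proof}

The next lemma says that only constantly many rounds take place at a given location and scale. Both the running time and the approximation guarantee rest on it.

\begin{lemma}\label{lem:packing}
For every integer $r\ge1$ and every $\theta\in(0,1]$ there is an integer $M(r,\theta)$ with the following property. If $u$ is live at the start of round $k$, then at most $M(r,\theta)$ rounds $j\ge k$ satisfy $\ell_j\ge\theta\ell_k$ and $v_j\in B_k(u,r)$.
\end{lemma}

\begin{proof}
Let $U=B_k(u,r+1)$. For $j\ge k$ let $\Phi_j$ be the sum of $w_j(x)w_j(y)$ over all ordered pairs $(x,y)\in U^2$ of live vertices at distance at most $2$ in $\Gamma_j$, where $x=y$ is allowed. As $j$ grows no term increases and no new term appears. By~\eqref{eq:ball}, $\Phi_k\le(2(r+1)\ell_k)^2$.

Let $j$ be a round as in the statement. Then $H_j\subseteq B_j(1)\subseteq U$, so every pair of vertices of $H_j$ contributes to $\Phi_j$. We claim that $\Phi_j-\Phi_{j+1}\ge(c\,w_j(H_j))^2$. If the round has a pivot, the term $(h_j,h_j)$ disappears. If $Z_j=H_j$, all terms from $H_j$ disappear. Otherwise consider $x,y\in H_j$ with $\pi(x)\le1/8$ and $\pi(y)\ge7/8$, and suppose that both survive the round. By Lemma~\ref{lem:cut}, the closed neighborhood of $x$ in $\Gamma_{j+1}$ has only vertices with $\pi<1/2$, and that of $y$ has only vertices with $\pi>1/2$. So the term $(x,y)$ disappears whether or not both survive, and the claim follows from Lemma~\ref{lem:rank}$(i)$.

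Each such round thus lowers $\Phi$ by at least $(c\theta\ell_k/2)^2$. So we can take $M(r,\theta)=\lceil(4(r+1)/(c\theta))^2\rceil$.
\end{proof}

We note one more consequence of the definitions:
\begin{equation}\label{eq:17}
\text{if $j,j'\ge k$ and $J_j^+$ meets $J_{j'}^+$, then $v_j$ and $v_{j'}$ are at distance at most $17$ in $\Gamma_k$.}
\end{equation}

\begin{corollary}\label{cor:sums}
Fix an integer $r\geq 1$ and $\lambda>0$, and put $K=24M(17,1/2)$.
\begin{itemize}
\item[$(i)$] For every point $x$ and every $L>0$, the sum of $\|z_j\|$ over the rounds with $x\in J_j^+$ and $\ell_j\le L$ is at most $KL/2$.
\item[$(ii)$] There are $O(n)$ rounds.
\item[$(iii)$] $\sum_k|B_k(r)|\cdot|\core_k(r,\lambda)|=O(n^2)$.
\end{itemize}
\end{corollary}

\begin{proof}
Consider the rounds with $x\in J_j^+$ and $L/2\le\ell_j\le L$. Apply Lemma~\ref{lem:packing} to the first of them and its center. By~\eqref{eq:17} there are at most $M(17,1/2)$ such rounds, and each has $\|z_j\|\le6L$. Summing over $L,L/2,L/4,\dots$ gives $(i)$.

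In the same way, for each vertex $u$ at most $M(r,1/2)$ rounds have $u\in B_k(r)$ and $L/2\le\ell_k\le L$. Summing geometric series, we get for every $L>0$
\begin{equation}\label{eq:geo}
\sum_{k:\ u\in B_k(r),\ \ell_k\le L}\ell_k=O(L),\qquad\qquad\sum_{k:\ u\in B_k(r),\ \ell_k\ge L}\frac1{\ell_k}=O(1/L).
\end{equation}
Call $(v,t)$ a {\em state} if $t=w_k(v)>0$ for some $k$. There are at most $2n$ states, since a new state arises only from a cancellation, and each cancellation kills a vertex and creates at most one state.

The number of rounds equals $\sum_k\sum_{u\in B_k(1)}w_k(u)/\ell_k$. A state $(u,t)$ occurs in this sum only when $\ell_k\ge t$, so by~\eqref{eq:geo} it contributes $O(1)$ in total. This proves $(ii)$.

For $(iii)$, fix a vertex $u$. It is enough to show that the cores of the rounds with $u\in B_k(r)$ have total size $O(n)$. For an integer $i$, let $S_i$ be the sum of $t$ over the states $(v,t)$ with $t\le2^i$. Consider those of the rounds whose core is nonempty and has least weight in $(2^{i-1},2^i]$. By~\eqref{eq:ball} such a core has at most $4r\ell_k/2^i$ vertices. The discarded vertices together with a lightest core vertex weigh more than $\lambda\ell_k$, so $\ell_k\le S_i/\lambda$. By~\eqref{eq:geo} these cores have total size $O(S_i/2^i)$. Finally $\sum_iS_i/2^i\le4n$, as each state contributes at most $2$.
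\end{proof}

\begin{lemma}\label{lem:time}
Phase 1 can be carried out in time $O(n^2)$, storing $w_k$, $I_k$ and $\LL_k$ for all $k$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:sums}$(ii)$ we can afford $O(n)$ time for each round and for each vertex that dies. Only the relative order of the endpoints matters, and each call of {\sf Cut} creates at most one new point. So within this allowance we can maintain the ordered list of all points, and lists of the live vertices sorted by left end, by right end and by weight. Prefix sums over these lists give $w_k(B_k(v,1))$ for all $v$ in time $O(n)$. A ball of constant radius and its core are also found in time $O(n)$.

In {\sf Rank}, the vertices outside $B_k(2)$ are handled in constant time each, as in the proof of Lemma~\ref{lem:pieces}$(i)$. For a vertex of $B_k(2)$ we compute $\pi$ and test membership in $Z_k$ in time $O(|H_k|)$. Sorting $H_k$, computing $\beta$ and applying Lemma~\ref{lem:containers} take time $O(|H_k|^2+|Z_k|^2)$. These costs sum to $O(n^2)$ by Corollary~\ref{cor:sums}$(iii)$, since $H_k\subseteq\core_k(2,1/2)$ if ties are broken consistently, and since the sets $Z_k$ are disjoint.

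In {\sf Cut}, the loop condition is tested in time $O(n)$ by finding the extreme endpoints, and each successful test kills a vertex. Lowering $b(v)$ to $x$ in line~\ref{line:right} newly separates $v$ from the vertices $u$ with $x\le a(u)<b(v)$. They form a run, starting at $x$, in the list sorted by left end, so they can be listed in constant time each. Line~\ref{line:left} is then handled symmetrically. A pair of vertices becomes separated at most once in all of Phase 1, so the for loops take time $O(n^2)$ in total.
\end{proof}

\paragraph{Phase 2.}
We fix the absolute constants
\[
\theta=\frac{\delta}{2K},\qquad M_1=M(1,\theta),\qquad R=\Big\lceil\frac{M_1(K+\delta)}{\delta\theta}\Big\rceil,\qquad\alpha=\frac{\delta}{136R}.
\]
A {\em cluster} is a nonempty set $F$ of at most $R$ rounds such that the intervals $J_j^+$, $j\in F$, have a connected intersection graph, and $\ell_j\ge\theta\ell_k$ for all $j\in F$, where $k=\min F$. We call $k$ the {\em leader} of $F$. The {\em window} of $F$ is the open interval $W_F=\bigcup_{j\in F}J_j^+$. Let $y_F$ be the sum of all pieces of rounds $k,k+1,\dots$ whose places are contained in $W_F$. A {\em guess} for $F$ is a choice of a set $Y_j\in\LL_j$ for each $j\in F$. It determines the weight function
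\[
d=\begin{cases}w_k|_{Y_k}&\text{if }|F|<R,\\[2pt]
\frac1{M_1}\sum_{j\in F}w_j|_{Y_j}&\text{if }|F|=R.\end{cases}
\]

\begin{lemma}\label{lem:cluster}
Each round $k$ leads $O(1)$ clusters. For each such cluster $F$ and each guess, we have $d\le y_F\le w_k$, and the support of $y_F$ lies in $B_k(17R)$. In particular $\alpha\|y_F\|\le\delta\ell_k/4$.
\end{lemma}

\begin{proof}
By~\eqref{eq:17} and connectivity, $v_j\in B_k(17(R-1))$ for all $j\in F$. By Lemma~\ref{lem:packing} only $O(1)$ rounds can therefore belong to clusters led by $k$.

Clearly $y_F\le w_k$. If $y_F(u)>0$, then $I_k(u)$ meets $J_j^+$ for some $j\in F$. So $u$ is within distance $9$ of $v_j$ in $\Gamma_k$, and $u\in B_k(17R)$. By~\eqref{eq:ball} we get $\|y_F\|\le34R\ell_k$, which gives the last assertion.

To prove $d\le y_F$, let $j\in F$ and $u\in Y_j\subseteq B_j(1)$. Consider a piece of a round $i\ge j$ with $u$ in its support. If the piece is $z_i$, then $u\in B_i(3)$, so $B_i(4)\subseteq B_j(8)$ and $J_i\subseteq J_j^+$. If it is a pivot, then $x_i\in I_i(u)\subseteq J_j^+$. So every such piece is a summand of $y_F$, and $w_j(u)\le y_F(u)$. This settles the case $|F|<R$. For $|F|=R$ note also that $u\in Y_j$ implies $v_j\in B_k(u,1)$, so by Lemma~\ref{lem:packing} the vertex $u$ lies in $Y_j$ for at most $M_1$ rounds $j\in F$.
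\end{proof}

Let $\mathcal A$ be an algorithm with error $\varepsilon\ge 0$. Phase 2 uses it to build {\em candidates}. Each candidate is a transitive set together with a place.
\begin{itemize}
\item Each pivot gives the candidate $\{h_k\}$ with place $\{x_k\}$.
\item For each cluster $F$, with leader $k$, and each guess for $F$, let $y'$ be the restriction of $y_F-d$ to $\core_k(17R,\delta/4)$. Run $\mathcal A$ on the tournament induced by the support of $y'$, with the integer weights $M_1y'$. The returned set is a candidate with place $W_F$.
\end{itemize}
Among all collections of candidates with pairwise disjoint places, Phase 2 finds one of maximum total $w$-weight, and outputs its union.

\begin{lemma}\label{lem:boost}
If $\mathcal A$ has error $\varepsilon$ and runs in time $O(n^2)$, then the two phases together have error $\max\{0,\varepsilon-\alpha\}$ and run in time $O(n^2)$.
\end{lemma}

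\begin{proof}
We first bound the running time. Phase 1 is covered by Lemma~\ref{lem:time}. The rounds that can belong to a cluster led by $k$ are found by one scan through all rounds. By Lemma~\ref{lem:cluster} there are $O(n)$ pairs of a cluster and a guess. The supports of all pieces have total size $O(n)$, because each cancellation involves two vertices and kills at least one. So each $y'$ is computed in time $O(n)$. Building the smaller instances and running $\mathcal A$ on them takes time $O(\sum_k(n+|\core_k(17R,\delta/4)|^2))$, which is $O(n^2)$ by Corollary~\ref{cor:sums}. The final selection is weighted interval scheduling on $O(n)$ intervals, which the usual dynamic program solves in time $O(n^2)$.

Every vertex of a candidate lies in the support of a piece whose place is contained in the place of the candidate. By Lemma~\ref{lem:pieces}$(iii)$, candidates with pairwise disjoint places are disjoint and their union is transitive. So the output is transitive. It remains to exhibit, for a given transitive set $A$, one collection of candidates with disjoint places and total weight at least $s_A(w)-\max\{0,\varepsilon-\alpha\}\|w\|$.

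Call round $j$ {\em bad} if $s_A(z_j)>0$. For each bad round fix a set $Y_j\in\LL_j$ as in Lemma~\ref{lem:pieces}$(ii)$. We select clusters one at a time. A bad round $j$ is {\em free} if $J_j^+$ is disjoint from the windows selected so far. While there is a free round, let $k$ be the earliest one. Consider the intersection graph of the intervals $J_j^+$ of the free rounds with $\ell_j\ge\theta\ell_k$. If the component of $k$ has fewer than $R$ members, let $F$ be this component. Otherwise let $F$ be a connected set of exactly $R$ of its members that includes $k$. Select $F$, with the guess $(Y_j)_{j\in F}$. Then $F$ is a cluster with leader $k$, its window is disjoint from the earlier windows, and $k$ is no longer free.

Let $E_F$ be the sum of $\|z_j\|$ over the rounds $j$ that were free just before $F$ was selected and for which $J_j^+$ meets $W_F$ without being contained in it. We claim that
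\begin{equation}\label{eq:saving}
-s_A(d)\ge E_F+\delta\ell_k/2 .
\end{equation}
Each round $j$ counted in $E_F$ has $\ell_j\le\ell_k$, and $J_j^+$ contains one of the two endpoints of $W_F$. If $|F|<R$, then $F$ is a whole component, so these rounds even have $\ell_j<\theta\ell_k$. Corollary~\ref{cor:sums}$(i)$ then gives $E_F\le K\theta\ell_k=\delta\ell_k/2$, while $-s_A(d)\ge\delta\ell_k$. If $|F|=R$, the corollary gives $E_F\le K\ell_k$, while $-s_A(d)\ge R\delta\theta\ell_k/M_1\ge(K+\delta)\ell_k$. This proves~\eqref{eq:saving}.

Let $T_F$ be the candidate computed for $F$ and this guess. By Lemma~\ref{lem:cluster}, the function $y_F-d$ lies between $0$ and $w_k$ and is supported in $B_k(17R)$. So restricting it to the core removes weight at most $\delta\ell_k/4$. Hence
\begin{align*}
w(T_F)\ \ge\ y'(T_F)&\ge s_A(y')-\varepsilon\|y'\|&&\text{since $\mathcal A$ has error $\varepsilon$}\\
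&\ge s_A(y_F)-s_A(d)-\delta\ell_k/4-\varepsilon\|y_F\|\\
&\ge s_A(y_F)+E_F+\delta\ell_k/4-\varepsilon\|y_F\|&&\text{by~\eqref{eq:saving}}\\
&\ge s_A(y_F)+E_F-(\varepsilon-\alpha)\|y_F\|&&\text{by Lemma~\ref{lem:cluster}.}
\end{align*}

Our collection consists of the sets $T_F$ of the selected clusters, and of the pivots $h_j$ whose points $x_j$ lie in no selected window. Let $P$ be the set of these pivots. The points of different pivots are different by~\eqref{eq:pivot}, so all places are disjoint. Each piece is a summand of at most one selected $y_F$, and therefore $\sum_F\|y_F\|\le\|w\|$.

Consider the pieces that are summands of no selected $y_F$. If $x_j\in W_F$, then $x_j\in J_i^+$ for some $i\in F$. By~\eqref{eq:pivot} this forces $j\ge i$, so the pivot piece of round $j$ is a summand of $y_F$. Thus the remaining pivot pieces are those of $P$, and their total surplus is at most $w(P)$. A remaining piece $z_j$ has surplus at most $0$ unless $j$ is bad. If $j$ is bad, then it ceased to be free when some $F$ was selected. The round $j$ is not earlier than the leader of $F$ and $z_j$ is not a summand of $y_F$, so $J_j^+\not\subseteq W_F$. Thus $\|z_j\|$ is counted in $E_F$. Since $w$ is the sum of all pieces, we conclude that
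\[
s_A(w)\le w(P)+\sum_F\big(s_A(y_F)+E_F\big)\le w(P)+\sum_Fw(T_F)+\max\{0,\varepsilon-\alpha\}\|w\| .\qedhere
\]
\end{proof}

The main theorem now follows by iteration.

\begin{restated}
There is a deterministic algorithm that, given a tournament $G$ on $n$ vertices and a weight function $w$, runs in time $O(n^2)$ and outputs an FVS of $G$ of weight at most twice the optimum.
\end{restated}

\begin{proof}
Let $\mathcal A_0$ return the empty set, and let $\mathcal A_{i+1}$ be obtained from $\mathcal A_i$ by Lemma~\ref{lem:boost}. Then $\mathcal A_i$ is deterministic, has error $\max\{0,1-i\alpha\}$, and runs in time $O(n^2)$ for each fixed $i$. As $\alpha$ is an absolute constant, $\mathcal A_{\lceil1/\alpha\rceil}$ runs in time $O(n^2)$ and has error $0$. We output the complement of the set that it returns.

Each of the constantly many levels multiplies the weights by at most $M_1$. Residual weights are integers no larger than the weights they come from. The values of $\nu,\mu,\rho,\pi$ and $\beta$ are fractions whose denominators are, up to a constant, products of at most two sums of weights. Interval endpoints are represented by their order. So all numbers have $O(\log(n+\|w\|))$ bits.
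\end{proof}

\subsection{Quadratic time is necessary.}\label{sec:lower}

For completeness we include the folklore lower bound. Consider an algorithm, possibly randomized, that achieves some finite ratio with probability at least $2/3$. On a transitive tournament with unit weights it must output $\emptyset$ with probability at least $2/3$. Reversing an arc between two vertices that are not consecutive in the topological order creates a triangle, and then the algorithm may output $\emptyset$ with probability at most $1/3$. The two runs agree until this arc is read. So on the transitive tournament each of these $\binom{n-1}2$ arcs is read with probability at least $1/3$, and the expected running time is $\Omega(n^2)$.

\section{Conclusions}

We have shown that weighted \tfvs\ has a deterministic $2$-approximation that runs in time linear in the number of arcs. The constant factor is very large for two reasons. The lists come from the regularity lemma, and the small value of $\alpha$ leads to many levels, each of which multiplies the constant. A quadratic algorithm with a reasonable constant would probably need a different way of repairing bad rounds. It would already be interesting to know what ratio the pivots of Phase 1 achieve on their own.

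The error reduction in Phase 2 uses little about tournaments. It needs local ratio steps that are laid out along a line, with few steps at each location and scale, and such that every wrong step is accompanied by a saving from a short list. Other vertex deletion problems whose solutions are linearly ordered may admit such steps. Feedback vertex set in bipartite tournaments is a natural case to try.

\end{document}
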